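\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,tcolorbox,algorithm,hyperref}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\own}{\mathrm{own}}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Update}{\textsc{Update}}

\title{Dynamic Submodular Maximization under a Knapsack Constraint\\ with Polylogarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selecting a valuable set of items within a budget is commonly modeled as submodular maximization under a knapsack constraint. We study this problem when elements are inserted and deleted over time. For monotone functions and unit costs, Banihashem et al.\ (ICML'23) maintain a $(\frac12-\eps)$-approximation with polylogarithmically many queries per update, and Chen and Peng (STOC'22) show that exceeding $\frac12$ takes polynomially many. To our knowledge, it was open whether this threshold can be reached with arbitrary costs.

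We show that it can. For every fixed $\eps>0$, we maintain a $(\frac12-\eps)$-approximate solution that respects the budget exactly, with polylogarithmic amortized query complexity. After changing one parameter, the same algorithm maintains a $(\frac14-\eps)$-approximation for non-monotone functions. For these, the earlier constrained dynamic algorithms we know of need a number of queries polynomial in the solution size, even with unit costs.
\end{abstract}

\section{Introduction}
In submodular maximization under a knapsack constraint, we are given a non-negative submodular function $f$ on a ground set $V$, a cost $c(e)$ for each element, and a budget $B$. The task is to find a set of total cost at most $B$ with the largest value of $f$. Unit costs give the cardinality constraint $k=B$. Costs are often not uniform: sentences in a summary have different lengths~\cite{LB10}, and sensors have different prices~\cite{LKG07}.

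For monotone $f$, Sviridenko~\cite{Svi04} achieves the ratio $1-1/e$, which is optimal unless $P=NP$~\cite{Fei98}. His algorithm needs the whole input in advance, and running it again after each change to a large data set is too expensive.

\paragraph{Related work.}
In the insertion-only streaming model, Huang, Kakimura and Yoshida~\cite{HKY20} obtained the single-pass ratio $0.363-\eps$ for monotone functions, and Huang and Kakimura~\cite{HK21} raised it to $0.4-\eps$. Yaroslavtsev, Zhou and Avdiukhin~\cite{YZA20} reached $\frac12-\eps$ with several passes. A very recent preprint~\cite{Str26} studies optimal streaming ratios for matroids and knapsacks. For non-monotone functions, Amanatidis et al.~\cite{AFL20} gave an offline algorithm with nearly linear query complexity and ratio about $1/5.83$, and Han et al.~\cite{HCZ21} obtained $\frac14-\eps$. These models have no deletions. Eberle et al.~\cite{EMN21} allow deletions, for linear objectives.

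\paragraph{Submodular maximization in the dynamic model.}
The fully dynamic problem was introduced for a cardinality constraint by Lattanzi et al.~\cite{LMN20} and Monemizadeh~\cite{Mon20}. Banihashem et al.~\cite{BBG23} proved that the ratio $\frac12-\eps$ can be maintained with $\mathrm{poly}(\log n,\log k,1/\eps)$ amortized queries; see also the revised version of~\cite{LMN20}. Chen and Peng~\cite{CP22} proved that, for every constant $\eps>0$ and every $k$ above a constant depending on $\eps$, the ratio $\frac12+\eps$ requires $n^{\tilde\Omega(\eps)}/k^3$ amortized queries.

For matroids, the ratio $\frac14-\eps$ was first obtained with $\mathrm{poly}(k)$ queries~\cite{DFL23,BBG24} and recently with polylogarithmically many~\cite{BGH26}. Costs appear in the dynamic algorithm for weighted submodular cover~\cite{BGH24}, which may exceed the optimal cost by a factor $O(1/\eps)$. Chen and Peng also asked about non-monotone functions. The first answer~\cite{BBG23b} has ratio $\frac18-\eps$ under a cardinality constraint and uses $\tilde O(k^3)$ queries per update. The later improvements of this ratio that we know of also use $\mathrm{poly}(k)$ queries. Hajiaghayi~\cite{Haj26} studies the unconstrained problem. This leaves the following question.

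\begin{tcolorbox}[colback=white!90!gray,boxrule=0pt]
\textbf{Knapsack question:} What is the best ratio that can be maintained for a monotone submodular function under a knapsack constraint with polylogarithmically many queries per update? Is a constant ratio possible with this many queries when the function is not monotone?
\end{tcolorbox}

We answer both parts. The threshold for monotone functions is $\frac12$: we achieve $\frac12-\eps$ for every fixed $\eps$, and the lower bound of~\cite{CP22} already holds for unit costs. For non-monotone functions we achieve $\frac14-\eps$.

Two limitations should be kept in mind. The degree of our polylogarithm depends on $\eps$, unlike in~\cite{BBG23}, and we do not know whether this is necessary. Also, we make no optimality claim for the ratio $\frac14$.

\subsection{Preliminaries}
\textbf{Submodular functions.}
We write $f(S\mid G)=f(S\cup G)-f(G)$ and identify an element with its singleton. The function $f$ is submodular if $f(e\mid G)\ge f(e\mid G')$ whenever $G\subseteq G'$ and $e\notin G'$. It is monotone if all marginals are non-negative. We always assume $f\ge0$, and we allow $f(\emptyset)>0$. Our proofs use one external result.

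\begin{fact}[{\cite[Lemma 2.2]{BFNS14}}]\label{fact:bfns}
Let $h$ be non-negative and submodular. If a random set $G$ contains each element with probability at most $\pi$, not necessarily independently, then $\Ex{h(G)}\ge(1-\pi)h(\emptyset)$.
\end{fact}

\textbf{Costs.}
Costs are real numbers, scaled so that $1\le c(e)\le B$, and $c(S)=\sum_{e\in S}c(e)$. A feasible set thus has at most $B$ elements. The cost of an element is revealed when it is inserted.

\textbf{Oracle access.}
As in~\cite{BBG23}, update time is measured in value queries to $f$, and a query may contain any elements inserted so far.

\textbf{Dynamic model.}
An oblivious adversary fixes a sequence of insertions and deletions. We let $V_t$ be the set of elements present after update $t$, with $V_0=\emptyset$, and $n=\max_t|V_t|$. After update $t$ the algorithm must hold a set $S\subseteq V_t$ with $c(S)\le B$. The largest value of such a set is $\opt_t$.

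\section{Polylogarithmic algorithm}
\subsection{Prior work}
The algorithm of~\cite{BBG23} builds a chain of levels. A level groups the remaining elements by marginal value, samples from the largest group, and filters out elements whose marginals have become small. Its key idea is that a level is rebuilt when the \emph{group} has changed enough, whatever has happened to the \emph{sample}. The sample therefore stays uniformly distributed at all times. We build on this idea, but three obstacles prevent a direct extension.

\paragraph{First obstacle: The last element may not fit.}
It is natural to accept an element when its marginal value per unit cost exceeds a threshold. This process can get stuck with half of the budget unused, and its standard analysis gives only $\frac13$.

\paragraph{Second obstacle: Costs cannot be rounded.}
An optimal set may fill the budget exactly with a few valuable elements. Substitutes that are only slightly more expensive are then infeasible. The cheapest candidate would be a safe substitute, but the adversary can predict this choice and keep deleting it.

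\paragraph{Third obstacle: Negative marginals.}
A sample in~\cite{BBG23} may include a few bad elements, and without monotonicity these can destroy its value. Adding one element at a time and rejecting each with probability $\frac12$ avoids this. However, the usual analysis then pays separately for the threshold and for the rejections, which gives $\frac16$.

\subsection{Overview of our algorithm}
\paragraph{Offline algorithm.}
We replace the chain of levels by a \emph{tree}. A node takes its largest bucket of similar elements and splits it at the median cost. One child discards the expensive half. The other child samples from the cheap half, which we call the \emph{pool}.

\begin{tcolorbox}[colback=white!90!gray,boxrule=0pt]
\textbf{Properties:}\\
(1) If the expensive half contains no optimal element, discarding it is harmless.\\
(2) If it contains an optimal element $o$, then every element of the pool has nearly the same marginal as $o$ and costs at most $c(o)$.\\
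(3) The pool contains a $1/\mathrm{polylog}$ fraction of the elements of the node.
\end{tcolorbox}

The algorithm cannot tell which of the first two cases holds, so it builds both children. To keep the tree small, we allow only a constant number of voluntary sampling steps on each path, which we call \emph{purchases}. If the marginals in the bucket are large, a purchase draws a single element. If they are small, it opens an \emph{order} for a fixed amount of value at the current price, meaning cost per unit of value. Until the order is filled, every later node with small marginals and this price must sample, and does not branch.

\paragraph{Dynamic algorithm.}
Each node counts the updates that concern it. Its subtree is rebuilt when the count reaches an $\eps$ fraction of the size of its pool.

\subsection{Overview of techniques}
\paragraph{Approximation factor.}
We fix a time and walk down the tree, using an optimal set as a guide. Along the walk, the marginals of the optimal elements are paid for by the value of the samples. In the other direction, the costs of the samples are paid for by the costs of optimal elements. The walk chooses each child before looking at the node's sample, so the samples it meets are unbiased. In particular, few of them have been deleted.

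\paragraph{Query complexity.}
A potential argument bounds the depth by a polylogarithm. Since each path has a constant number of purchases, the whole tree has polylogarithmic size. Property (3) lets us charge each rebuild to the updates that caused it.

\textbf{Comparison with prior work.}
From~\cite{BBG23} we take the largest-bucket rule, the sample-independent rebuilding with its uniformity invariant, and the potential. We also follow the principle behind its relaxation function: prove one inequality that holds however the process ends, and only then take expectations.

Exchanging optimal elements one at a time goes back to Fisher, Nemhauser and Wolsey~\cite{FNW78}, and Huang et al.~\cite{HKMY22} branch on guesses about optimal elements in streams. The coin tosses for non-monotone functions follow~\cite{FHK17,AFL20,HCZ21}. Truncating a random sequence follows~\cite{KUW88,BRS19}. The new ingredients are the median split, the orders, and the analysis of an adaptively chosen path in a dynamic tree.

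\section{Proposed algorithm}
We first describe one \emph{run}. It has two parameters: an estimate $\Gamma>0$ of the optimal value, and an estimate $s\ge0$ of how much budget an optimal solution can spare. The quantities $\tau,\delta,M,\pi$ are set in Section~\ref{sec:param}.

\subsection{Offline algorithm}
The \emph{state} of a node $x$ has four parts:
\begin{itemize}
\item a partial solution $G_x$;
\item a set $A_x\subseteq V$ of \emph{admissible} elements;
\item an outstanding amount $q_x(p)\ge0$ for every price $p$, where we say that an order is \emph{open} at $p$ if $q_x(p)>0$;
\item the number $\ell_x$ of purchases on the path to $x$.
\end{itemize}
The root has $G=\emptyset$, $A=\{e:\tau\le f(e\mid\emptyset)\le\Gamma\}$, $q\equiv0$ and $\ell=0$. The set $A_x$ is represented by the tests that define it. We store $R_x=A_x\cap V_t$ explicitly, together with a counter $u_x$.

The \emph{type} of $e\in A_x$ is the pair obtained by rounding $f(e\mid G_x)$ and $c(e)$ down to integer powers of $1+\eps$. A \emph{bucket} is the set of elements of $R_x$ of one type. Let $(\mu_x,\kappa_x)$ be the type of the largest bucket at the time $x$ is built. We call $x$ \emph{heavy} if $\mu_x\ge\delta\Gamma$, and \emph{light} otherwise. The \emph{price} of a light node is
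\[
p_x=\max\{\kappa_x/\mu_x,\;p_{\min}\},\qquad\text{where } p_{\min}=\frac{s}{4\Gamma}.
\]
Algorithm~\ref{alg:build} builds the subtree of $x$, breaking all ties by a fixed rule. A \emph{purchase} is an edge from a node with two children to its take child.

\begin{algorithm}[ht]
\caption{Offline algorithm}\label{alg:build}
\begin{algorithmic}[1]
\Procedure{Build}{$x$}
\State Remove all descendants of $x$; \quad $u_x\gets0$; \quad $P_x\gets\emptyset$
\If{$R_x=\emptyset$ or $f(G_x\mid\emptyset)\ge2\Gamma$ or $\ell_x=M$}
  \State \Return \Comment{$x$ is a leaf}
\EndIf
\State Find a largest bucket; let $(\mu_x,\kappa_x)$ be its type and $b$ its size
\State $P_x\gets$ the $\lceil b/2\rceil$ cheapest elements of this bucket
\State $Z_x\gets\{e\in A_x: e\text{ has type }(\mu_x,\kappa_x)\text{ and }c(e)\ge\max_{a\in P_x}c(a)\}$ \Comment{kept as a test}
\State $q\gets q_x$; \quad $\ell\gets\ell_x$
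\If{$x$ is heavy or $q(p_x)=0$}
  \State Create the \emph{drop child} with state $(G_x,\;A_x\setminus Z_x,\;q_x,\;\ell_x)$
  \State $\ell\gets\ell+1$
  \If{$x$ is light}
    \State $q(p_x)\gets\delta\Gamma$ \Comment{open an order}
  \EndIf
\EndIf
\State $(G,S,q)\gets\Sample(x,q)$
\State Create the \emph{take child} with state $(G,\;\{e\in A_x\setminus S:f(e\mid G)\ge\tau\},\;q,\;\ell)$
\For{each child $y$ of $x$}
  \State $R_y\gets R_x\cap A_y$; \quad $\Build(y)$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Insertion and deletion}
Both kinds of update are handled by Algorithm~\ref{alg:update}. It is called on the root if the updated element is admissible there; otherwise the run ignores the update. A deleted element stays in the sets $G_x$ until a rebuild replaces them.

After the call, the run evaluates $f(G_x\cap V_t)$ at every node $x$. It reports the best of these sets that has cost at most $B$.

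\begin{algorithm}[ht]
\caption{Insertion or deletion of $e\in A_x$}\label{alg:update}
\begin{algorithmic}[1]
\Procedure{Update}{$x,e$}
\State Add $e$ to $R_x$ or remove it, as appropriate; \quad $u_x\gets u_x+1$
\If{$u_x\ge\eps|P_x|$}
  \State $\Build(x)$
\Else
  \For{each child $y$ of $x$ with $e\in A_y$}
    \State $\Update(y,e)$
  \EndFor
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Choice of samples}
Algorithm~\ref{alg:sample} specifies the distribution of the samples, and Lemma~\ref{lem:sample} gives an efficient implementation. During the procedure, an element $e$ is \emph{good} if $e\in P_x\setminus S$ and $f(e\mid G)\ge\mu_x$. Each iteration is a \emph{draw}, and $w(a)$ is its \emph{weight}.

\begin{algorithm}[ht]
\caption{Sampling}\label{alg:sample}
\begin{algorithmic}[1]
\Function{Sample}{$x,q$}
\State $G\gets G_x$; \quad $S\gets\emptyset$
\Repeat
  \State Choose a good element $a$ uniformly at random
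  \State $w(a)\gets f(a\mid G)$; \quad $S\gets S\cup\{a\}$
  \State \emph{Accept} $a$ with probability $\pi$, and \emph{reject} it otherwise
  \If{$a$ is accepted}
    \State $G\gets G\cup\{a\}$
    \If{$x$ is light}
      \State $q(p_x)\gets\max\{0,\;q(p_x)-w(a)\}$
    \EndIf
  \EndIf
\Until{$x$ is heavy, or $q(p_x)=0$, or $f(G\mid\emptyset)\ge2\Gamma$, or at most $|P_x|/2$ elements are good}
\State \Return $(G,S,q)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Unknown OPT}
We keep a run for every $\Gamma\in\{2^i:i\in\mathbb Z\}$ and every $s\in\{0\}\cup\{2^i:1\le2^i\le B\}$. A run is created when it receives its first element. Until then it is regarded as a single leaf that reports $\emptyset$. The output is the best set reported by any run.

\subsection{Choice of parameters}\label{sec:param}
We assume that $1/\eps$ is an integer and that $\eps\le\frac1{10}$. We set
\[
\tau=\frac{\eps\Gamma}{B},\qquad
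Q=2+\left\lceil\log_{1+\eps}\frac4{\eps^2}\right\rceil,\qquad
\delta=\frac\eps Q,\qquad M=\frac{16}\delta .
\]
Then $1/\eps\le Q\le1/\delta$, so $\delta\le\eps^2$. Also $M=O(\eps^{-2}\log(1/\eps))$. We take $\pi=1$ for monotone $f$, and $\pi=\frac12$ otherwise.

Let $H=2+\lceil\log_{1+\eps}(B/\eps)\rceil$. Each of the intervals $[\tau,\Gamma]$ and $[1,B]$ gives at most $H$ rounded values.

\section{Theoretical analysis}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac1{10}]$, there is a fully dynamic algorithm for non-negative submodular maximization under a knapsack constraint with amortized query complexity
\[
\left(\eps^{-1}\log(2nB)\right)^{O(\eps^{-2}\log(1/\eps))}.
\]
Its output is always feasible. At every time $t$, the expected value of the output is at least $(\frac12-\eps)\opt_t$ if $f$ is monotone, and at least $(\frac14-\eps)\opt_t$ in general.
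\end{theorem}

It follows from two statements about single runs, which we prove in Sections~\ref{sec:approx} and~\ref{sec:query}.

\begin{theorem}\label{thm:approx}
For every time $t$, there is a run whose reported set has expected value at least $(\frac\pi2-33\eps)\opt_t$.
\end{theorem}

\begin{theorem}\label{thm:query}
Let $T=M+1+\lceil9H^3\ln(Hn)\rceil$ and $\Lambda=(T+1)^{M+1}$. For every outcome of the random choices, a run makes $O(\eps^{-1}\Lambda^2H^2\log(2n))$ amortized queries per update that it receives.
\end{theorem}

Section~\ref{sec:multi} shows that additional budgets do not lower the ratios, provided that they may be slightly exceeded.

\section{Proofs}
\subsection{Invariants}
\subsubsection{Deterministic invariants}
The \emph{draws on the path to $x$} are those made at the ancestors of $x$ from which the path continues to the take child.

\begin{lemma}\label{lem:inv}
After every update $t$, each node $x$ satisfies the following.
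\begin{enumerate}
\item $R_x=A_x\cap V_t$. For each child $y$, we have $G_x\subseteq G_y$ and $A_y\subseteq A_x$.
\item Every $e\in A_x$ has $\tau\le f(e\mid G_x)\le\Gamma$ and was not drawn on the path to $x$.
\item The accepted draws on the path to $x$ have total weight $f(G_x\mid\emptyset)<3\Gamma$.
\item If $x$ is internal, then $R_x$ differs from its value at the last build of $x$ in at most $u_x<\eps|P_x|$ elements. Moreover, $1\le|R_x|\le3H^2|P_x|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The state of a node is assigned only when its parent is built. This gives the inclusions, and with submodularity it gives item 2. Since the admissible sets are nested, an update of $e\in A_x$ either reaches $x$ or rebuilds an ancestor. Hence $R_x$ is correct, and $u_x$ counts its changes since the last build.

The weights in item 3 telescope. A draw is made only while $f(G\mid\emptyset)<2\Gamma$, and it has weight at most $\Gamma$.

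The rebuilding rule keeps $u_x<\eps|P_x|$ at internal nodes, so some element of $P_x$ is still present. There are at most $H^2$ types, so $|R_x|\le2H^2|P_x|$ at the last build. Item 4 follows.
\end{proof}

\subsubsection{Random invariants}
The \emph{address} of a node is the word over $\{\text{drop},\text{take}\}$ that leads to it from the root. Each address is built at most once per update. We may therefore fix in advance independent random strings $\omega(\alpha,t')$, where $\omega(\alpha,t')$ is used by \Sample{} if address $\alpha$ is built during update $t'$.

\begin{definition}[History]
The history of an address $\alpha$ consists of the strings $\omega(\beta,t')$ for all proper prefixes $\beta$ of $\alpha$ and all times $t'$.
\end{definition}

The next lemma extends the uniformity invariant of~\cite{BBG23} to trees.

\begin{lemma}\label{lem:uniform}
Fix a time $t$ and an address $\alpha$. The history of $\alpha$ determines whether there is an internal node $x$ at $\alpha$ at time $t$. If there is, it also determines the state of $x$, the type $(\mu_x,\kappa_x)$, and the sets $P_x$ and $Z_x$. Conditioned on the history, the draws stored at $x$ are distributed as in a fresh execution of \Sample{} on these data.
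\end{lemma}
\begin{proof}
Fix the strings of the proper prefixes of $\alpha$. The procedures \Update{} and \Build{} pass information only from a node to its children. At a node $x$, the decision to rebuild uses only $u_x$ and $|P_x|$. The type, $P_x$ and $Z_x$ are computed from the state of $x$ and from $R_x$. The result of $\Sample(x,\cdot)$ is used only to define the take child.

By induction on time, the existence of a node at $\alpha$, all these data, and the times at which the node is built are therefore determined by the fixed strings and the update sequence. In particular, so is the time $t'\le t$ of its last build. The stored draws are computed from $\omega(\alpha,t')$, which is independent of the history.
\end{proof}

\subsection{Properties of \Sample}
\begin{lemma}\label{lem:sample}
Each draw at $x$ is chosen among more than $|P_x|/2$ elements, and its weight lies in $[\mu_x,(1+\eps)\mu_x)$. The procedure can be implemented with $O(|P_x|\log(2|P_x|))$ queries.
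\end{lemma}
\begin{proof}
Initially all of $P_x$ is good, so the stopping rule gives the first claim. The weight bounds follow from the definition of a good element and from submodularity.

For the implementation, first ignore the stopping rule. Scan $P_x$ in uniformly random order. Whenever the scanned element is good, make it the next draw and toss its coin. An element that is not good never becomes good again. So at each moment all good elements are unscanned, and the next draw is uniform among them. This scan takes $O(|P_x|)$ queries.

Now cut the sequence after the first draw at which the stopping rule holds. Once the rule holds, it holds after all later draws, and it can be tested with $O(|P_x|)$ queries. Binary search therefore finds this draw.
\end{proof}

\subsection{Approximation guarantee}\label{sec:approx}
Fix a time $t$ and an optimal set $O\subseteq V_t$. Write $\opt=\opt_t$, and assume $\opt>0$, since otherwise there is nothing to prove. We first free some budget by a standard shifting argument.

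\begin{lemma}\label{lem:slack}
There are disjoint sets $X,L\subseteq O$ such that
\[
f(O\setminus X)\ge(1-\eps)\opt,\qquad |L|\le1/\eps,\qquad c(O\setminus(X\cup L))\le c(X)/\eps .
\]
\end{lemma}
\begin{proof}
List $O$ as $o_1,o_2,\dots$ by non-increasing cost, and let $r=1/\eps$. For $1\le j\le r$, let $X_j=\{o_i:i\equiv j\pmod r\}$, which may be empty. By submodularity,
\[
\sum_{j=1}^r f(X_j\mid O\setminus X_j)\le\sum_{j=1}^r f(X_j\mid X_1\cup\dots\cup X_{j-1})\le f(O).
\]
So some $X=X_j$ satisfies the first inequality. Let $L=\{o_i\in O:i<j\}$. Every element outside $X\cup L$ is among the $r-1$ elements that follow some member of $X$, and costs no more than that member.
\end{proof}

Let $O^*=O\setminus X$. We analyze the run with $\opt\le\Gamma<2\opt$ and $s\le c(X)<2s$, taking $s=0$ if $X=\emptyset$.

Call a price \emph{excessive} if it is larger than $s/(\eps^2\Gamma)$. Every price is either $p_{\min}$ or a larger power of $1+\eps$. Hence at most $Q$ prices are not excessive. If $s=0$, all prices are excessive.

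\subsubsection{The walk}
We define a walk from the root to a leaf of the tree at time $t$. It is used only in the analysis. The walk keeps a set $U$ of \emph{unsettled} elements, initially $O^*$. To \emph{settle} $o$ means to remove it from $U$ and give it a \emph{charge} $y(o)\ge0$. For each non-excessive price $p$, the walk also keeps two totals $Y_p$ and $W_p$, initially zero. The \emph{debt} at $p$ is
\[
\Delta_p=Y_p-(1+\eps)^2W_p .
\]

On arriving at a node $x$, the walk settles each $o\in U$ that has $f(o\mid G_x)<\tau$, with charge $\tau$. If $x$ is internal, it then chooses a child as follows.
\begin{enumerate}
\item[(W1)] If $x$ has only a take child, go to it.
\item[(W2)] Suppose $x$ is heavy. If $U\cap Z_x=\emptyset$, go to the drop child. Otherwise, choose a \emph{target} in $U\cap Z_x$ and go to the take child.
\item[(W3)] Suppose $x$ is light, has two children, and $p_x$ is excessive. Settle each $o\in U\cap Z_x$ with charge $f(o\mid G_x)$, and go to the drop child.
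\item[(W4)] Suppose $x$ is light, has two children, and $p=p_x$ is not excessive. While $\Delta_p<3\delta\Gamma$ and $U\cap Z_x\ne\emptyset$, settle one $o\in U\cap Z_x$ with charge $f(o\mid G_x)$, and add this charge to $Y_p$. Then go to the drop child if $U\cap Z_x=\emptyset$, and to the take child otherwise.
\end{enumerate}
Arbitrary choices are made by a fixed rule. When it moves to a take child, the walk processes the draws of $x$ in order. A draw $a$ is treated as follows.
\begin{enumerate}
\item[(D1)] If $a\in U$, we call it an \emph{own draw}. Settle $a$, with charge $0$ if it is accepted and charge $w(a)$ if it is rejected.
\item[(D2)] If $a\notin U$ is accepted and $x$ is heavy, settle the target $o$ with charge $f(o\mid G_x)$.
\item[(D3)] If $a\notin U$ is accepted and $x$ is light, add $w(a)$ to $W_{p_x}$.
\end{enumerate}
All other draws are ignored. A heavy node makes only one draw, so the target in (D2) is still unsettled. The walk opens orders only through (W4), so the price in (D3) is never excessive.

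An element of $O^*$ can become inadmissible only by lying in a dropped set $Z_x$, by being drawn, or by having a marginal below $\tau$. At the root, this uses $f(o\mid\emptyset)\le\opt\le\Gamma$. In each case the rules settle the element. Thus, after the arrival step at any node $x$,
\begin{equation}\label{eq:U}
U\subseteq A_x\cap V_t=R_x .
\end{equation}

Let $G$ be the partial solution of the leaf where the walk ends, and let $g=f(G\mid\emptyset)$. By Lemma~\ref{lem:inv}, $g<3\Gamma$. Let $g_\own$ and $\bar g_\own$ be the total weights of the accepted and the rejected own draws, respectively.

\subsubsection{Feasibility}
\begin{lemma}\label{lem:debt}
Throughout the walk, $0\le\Delta_p\le5\delta\Gamma$ for every non-excessive price $p$.
\end{lemma}
\begin{proof}
At a light node, the charges in (W4) and the weights of draws are below $(1+\eps)\delta\Gamma$. The debt increases only when it is below $3\delta\Gamma$, which gives the upper bound.

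The debt decreases only while an order is open at $p$, and it is at least $3\delta\Gamma$ when the order is opened. The draws accepted for one order have total weight less than $\delta\Gamma+(1+\eps)\delta\Gamma$. They lower the debt by at most $(1+\eps)^2(2+\eps)\delta\Gamma\le3\delta\Gamma$.
\end{proof}

\begin{lemma}\label{lem:feasible}
For every outcome of the random choices, $c(G)\le c(O)\le B$.
\end{lemma}
\begin{proof}
We split $G$ into groups and pay for them with disjoint parts of $O$.

An accepted own draw pays for itself. A draw $a$ in (D2) is paid for by its target $o$. Indeed, $a\in P_x$ and $o\in Z_x$, so $c(a)\le c(o)$.

A draw $a$ in (D3) at price $p$ satisfies
\[
c(a)\le(1+\eps)\kappa_x\le(1+\eps)\,p\,\mu_x\le(1+\eps)\,p\,w(a).
\]
So these draws cost at most $(1+\eps)pW_p$ in total.

Suppose first that $p>p_{\min}$. Every node of price $p$ then has $\kappa_x=p\mu_x$. An element $o$ settled by (W4) at this price has $c(o)\ge\kappa_x\ge p\,y(o)/(1+\eps)$. By Lemma~\ref{lem:debt}, these elements cost at least $pY_p/(1+\eps)\ge(1+\eps)pW_p$, so they pay for the draws.

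Finally, the draws in (D3) at price $p_{\min}$ cost at most $(1+\eps)p_{\min}\cdot3\Gamma\le s\le c(X)$. They are paid for by $X$.

Each element of $O^*$ is settled at most once, so nothing is used twice.
\end{proof}

\subsubsection{Value}
Let $\mathcal F$ be the event that the walk makes $M$ purchases.

\begin{lemma}\label{lem:random}
The following hold.
\begin{enumerate}
\item Each element belongs to $G$ with probability at most $\pi$.
\item $\Ex{\bar g_\own}\le\Ex{g_\own}$.
\item $\Ex{f(G\cap V_t)}\ge\Ex{f(G)}-7\eps\Gamma$.
\item $\mathbb P[\mathcal F]\le\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rules (W1)--(W4) do not look at the draws of the current node. Hence the history of an address determines whether the walk reaches it, everything the walk did before, and which child it chooses there. By Lemma~\ref{lem:uniform}, each draw of the walk has the following distribution, conditioned on the history of its node and the earlier draws at that node: the element is uniform among the good elements, and it is accepted independently with probability $\pi$. We compute expectations by summing over all addresses and all positions of a draw.

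\textbf{Item 1.} By Lemma~\ref{lem:inv}, an element is drawn at most once on the walk. It is then accepted with probability $\pi$.

\textbf{Item 2.} The weight of a draw, and whether it is an own draw, are fixed before its coin is tossed. Thus $\Ex{\bar g_\own}=\frac{1-\pi}{\pi}\Ex{g_\own}$, and $\pi\ge\frac12$.

\textbf{Item 3.} Add the elements of $G\cap V_t$ in the order in which they were accepted. By submodularity,
\[
f(G\cap V_t)\ge f(\emptyset)+\sum_{a\in G\cap V_t}w(a)=f(G)-\sum_{a\in G\setminus V_t}w(a).
\]
The set $V_t$ is not random, and $|P_x\setminus V_t|<\eps|P_x|$ by Lemma~\ref{lem:inv}. By Lemma~\ref{lem:sample}, a draw therefore lies outside $V_t$ with conditional probability at most $2\eps$. Its conditional expected contribution to the last sum is at most $2\eps\pi(1+\eps)\mu_x$, while its conditional expected contribution to $g$ is at least $\pi\mu_x$. So the last sum has expectation at most $2\eps(1+\eps)\Ex{g}\le7\eps\Gamma$.

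\textbf{Item 4.} Let $r=1/\delta$. Each accepted heavy draw and each filled order contributes at least $\delta\Gamma$ to $g$. So there are at most $3r$ of these together. At most $Q\le r$ orders remain unfilled. Every other purchase is a rejected heavy draw.

Since $M=16r$, the event $\mathcal F$ requires at least $12r$ rejected heavy draws. This is impossible if $\pi=1$. If $\pi=\frac12$, list the coins of the heavy draws of the walk, and extend the list with independent fair coins. Each coin is fair given the earlier ones, so the coins are independent. On $\mathcal F$, at most $3r$ of the first $12r$ coins are acceptances. The number of acceptances has mean $6r$ and variance $3r$. Chebyshev's inequality gives $\mathbb P[\mathcal F]\le1/(3r)\le\eps$.
\end{proof}

The next inequality holds at all three kinds of leaves. This lets us avoid conditioning on how the walk ends.

\begin{lemma}\label{lem:path}
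For every outcome of the random choices,
\[
f(O^*\mid G)\le(1+\eps)^2(g-g_\own)+\bar g_\own+10\eps\Gamma+\Gamma\cdot\mathbf 1[\mathcal F].
\]
\end{lemma}
\begin{proof}
All terms on the right are non-negative. By submodularity and non-negativity, $f(O^*\mid G)\le f(O^*)\le\opt\le\Gamma$.

\paragraph{Case 1: $\mathcal F$ occurs.} The last term suffices.

\paragraph{Case 2: $g\ge2\Gamma$.} The accepted own draws form a subset $K$ of $O$. By submodularity, $g_\own\le f(K)\le\opt\le\Gamma$. So $g-g_\own\ge\Gamma$, and the first term suffices.

\paragraph{Case 3: The leaf $x$ has $R_x=\emptyset$.} By~\eqref{eq:U}, all of $O^*$ is settled. The charge of each $o\in O^*\setminus G$ is at least its marginal with respect to some subset of $G$. Therefore
\[
f(O^*\mid G)\le\sum_{o\in O^*\setminus G}f(o\mid G)\le\sum_{o\in O^*}y(o).
\]
We bound the charges rule by rule.

The charges made on arrival total at most $|O|\tau\le\eps\Gamma$.

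In (W3), an element of $L$ is charged less than $(1+\eps)\delta\Gamma$. Since $|L|\le1/\eps$ and $\delta\le\eps^2$, these charges total at most $(1+\eps)\eps\Gamma$. If $O^*\setminus L$ is non-empty, then $s>0$ by Lemma~\ref{lem:slack}. An excessive price equals $\kappa_x/\mu_x$, so an element $o\in O^*\setminus L$ settled in (W3) has
\[
y(o)\le(1+\eps)\mu_x\le(1+\eps)\frac{\eps^2\Gamma}{s}\,c(o).
\]
As $c(O^*\setminus L)\le2s/\eps$, these charges total at most $2(1+\eps)\eps\Gamma$. Altogether, (W3) contributes at most $4\eps\Gamma$.

By Lemma~\ref{lem:debt} and $Q\delta=\eps$, rule (W4) contributes
\[
\sum_pY_p\le(1+\eps)^2\sum_pW_p+5\eps\Gamma .
\]
Rule (D1) contributes exactly $\bar g_\own$. A charge in (D2) is at most $(1+\eps)\mu_x\le(1+\eps)w(a)$.

The weights of the draws in (D2), together with $\sum_pW_p$, add up to $g-g_\own$. Summing the bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
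Take expectations in Lemma~\ref{lem:path} and use items 2 and 4 of Lemma~\ref{lem:random}. This gives
\[
\Ex{f(G\cup O^*)}\le\Ex{f(G)}+(1+\eps)^2\Ex{g}+11\eps\Gamma\le2\,\Ex{f(G)}+18\eps\Gamma,
\]
where the second step uses $g\le f(G)$ and $g<3\Gamma$.

We also have $\Ex{f(G\cup O^*)}\ge\pi f(O^*)$. For $\pi=1$, this is monotonicity. For $\pi=\frac12$, it follows from item 1 of Lemma~\ref{lem:random} and Fact~\ref{fact:bfns}, applied to $h(S)=f(S\cup O^*)$.

Item 3 of Lemma~\ref{lem:random}, Lemma~\ref{lem:slack} and $\Gamma<2\opt$ now give
\[
\Ex{f(G\cap V_t)}\ge\frac\pi2(1-\eps)\opt-16\eps\Gamma\ge\left(\frac\pi2-33\eps\right)\opt .
\]
By Lemma~\ref{lem:feasible}, the set $G\cap V_t$ is feasible. The run therefore reports a set of at least this value.
\end{proof}

\subsection{Query complexity}\label{sec:query}
\begin{definition}[Potential]
Number the rounded values of $[\tau,\Gamma]$ increasingly, starting from $1$. For $e\in A_x$, let $\phi_x(e)\le H$ be the number of the rounded value of $f(e\mid G_x)$. For $e\notin A_x$, let $\phi_x(e)=0$. The potential of $x$ at time $t$ is $\Phi(x)=\sum_{e\in V_t}\phi_x(e)$.
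\end{definition}

\subsubsection{\Build}
\begin{lemma}\label{lem:size}
After every update, the tree has depth at most $T$ and at most $\Lambda$ nodes.
\end{lemma}
\begin{proof}
Let $y$ be a child of $x$. By Lemma~\ref{lem:inv} and submodularity, $\phi_y(e)\le\phi_x(e)$ for every $e$. Call the edge $xy$ \emph{shrinking} if $y$ is a drop child, or if \Sample{} ended with at most $|P_x|/2$ good elements.

On a shrinking edge, at least $|P_x|/2$ of the elements present at the last build of $x$ satisfy $\phi_y(e)<\phi_x(e)$. For a drop child, these are the bucket elements in $Z_x$, of which there are at least $\lfloor b/2\rfloor+1\ge|P_x|$. For a take child, they are the pool elements that were drawn or whose marginals fell below $\mu_x$.

By Lemma~\ref{lem:inv}, at least $(\frac12-\eps)|P_x|\ge|P_x|/3$ of these elements are still present, and $\Phi(x)\le3H^3|P_x|$. Hence
\[
\Phi(y)\le\left(1-\frac1{9H^3}\right)\Phi(x).
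\]
The root has potential at most $Hn$, and every internal node has potential at least $1$. So the path to an internal node has at most $9H^3\ln(Hn)$ shrinking edges.

Every other edge on this path makes a heavy draw or fills an order, because reaching $f(G\mid\emptyset)\ge2\Gamma$ produces a leaf. These edges correspond to distinct purchases, so there are at most $M$ of them. The depth is therefore at most $T$. The same argument applies to a path under construction, so \Build{} terminates.

A node is determined by its depth and the positions of the at most $M$ purchases on its path. This leaves at most $(T+1)\cdot(T+1)^M=\Lambda$ possibilities.
\end{proof}

\begin{lemma}\label{lem:build}
A call $\Build(x)$ made by \Update{} uses $O(\eps^{-1}\Lambda H^2\log(2n)\cdot u_x)$ queries, where $u_x\ge1$ is the value of the counter just before the call.
\end{lemma}
\begin{proof}
The new subtree is part of the tree after the update, so it has at most $\Lambda$ nodes. Each of its nodes $y$ has $R_y\subseteq R_x$. Bucketing and filtering at $y$ take $O(|R_x|+1)$ queries, and Lemma~\ref{lem:sample} bounds the cost of sampling. The total is $O(\Lambda(|R_x|+1)\log(2n))$.

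If $x$ was internal, its old pool satisfies $u_x\ge\eps|P_x|$. Hence $|R_x|\le2H^2|P_x|+u_x\le3H^2u_x/\eps$. If $x$ was a leaf with no elements, then now $|R_x|=1$. At any other leaf, the call returns after $O(1)$ queries.
\end{proof}

\subsubsection{Amortization}
\begin{proof}[Proof of Theorem~\ref{thm:query}]
Given that $e\in A_x$, testing whether $e$ is admissible at a child of $x$ takes $O(1)$ queries. So routing an update and choosing the reported set take $O(\Lambda)$ queries.

An update increments at most $\Lambda$ counters. A call $\Build(x)$ resets $u_x$ to zero, so each increment is counted in Lemma~\ref{lem:build} at most once. Charging $O(\eps^{-1}\Lambda H^2\log(2n))$ queries to each increment pays for all rebuilds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
An update of $e$ concerns only the runs with $f(e\mid\emptyset)\le\Gamma\le f(e\mid\emptyset)B/\eps$. Counting the choices of $s$, there are $O(\log^2(B/\eps))$ such runs, and $O(1)$ queries identify them. The sets reported by the other runs, and their values, do not change.

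We have $T=\mathrm{poly}(\log(2nB),1/\eps)$ and $M=O(\eps^{-2}\log(1/\eps))$. Theorem~\ref{thm:query} thus gives the stated query complexity. The output is feasible by construction. Theorem~\ref{thm:approx} gives both ratios once the algorithm is run with $1/\lceil33/\eps\rceil$ in place of $\eps$. \qed

The lower bound of~\cite{CP22} is stated for algorithms that succeed at all times with constant probability. It also rules out an expected ratio of $\frac12+2\eps$ with polylogarithmically many queries. Such an algorithm achieves $\frac12+\eps$ at any given time with probability at least $\eps$. On a stream of $N$ updates, the best of $O(\eps^{-1}\log N)$ independent copies would then achieve it at all times with high probability. So the constant $\frac12$ in Theorem~\ref{thm:main} is optimal.

\subsection{Additional budgets}\label{sec:multi}
\begin{theorem}
Fix $d\ge2$ and $\eps>0$. Suppose that feasible sets must also satisfy $c_i(S)\le1$ for non-negative additive costs $c_2,\dots,c_d$. With $\mathrm{polylog}(nB)$ amortized queries, one can maintain a set $S$ with $c(S)\le B$ and $c_i(S)\le1+\eps$ for all $i$ that achieves the ratios of Theorem~\ref{thm:main} against the best set satisfying all $d$ constraints.
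\end{theorem}
\begin{proof}
Ignore the elements with $c_i(e)>1$ for some $i$, and raise every $c_i(e)$ to at least $\eps/B$. Then $c_i(O)\le1+\eps$. We make four changes.
\begin{itemize}
\item A type also records the rounded costs $\kappa_2,\dots,\kappa_d$.
\item A price is now a vector, with additional coordinates $p_i=\max\{\kappa_i/\mu,\;\eps/\Gamma\}$.
\item A price is also called excessive if $p_i>1/(\eps\Gamma)$ for some $i$. At most $Q^d$ prices are not excessive, so we set $\delta=\eps/Q^d$.
\item A run reports only sets that also satisfy $c_i(S)\le1+6\eps$ for all $i$.
\end{itemize}
Lemmas~\ref{lem:uniform}--\ref{lem:debt} and~\ref{lem:random} hold with the same proofs, with $Q^d$ in place of $Q$. The proof of Lemma~\ref{lem:feasible}, applied to the first coordinate of the prices, still gives $c(G)\le B$.

Apply the same proof to coordinate $i$. A draw in (D2) has the type of its target, so it costs at most $1+\eps$ times as much. Draws in (D3) with $p_i>\eps/\Gamma$ are paid for as before. Those with $p_i=\eps/\Gamma$ cost at most $3(1+\eps)\eps$ in total. Thus $c_i(G)\le(1+\eps)^2+3(1+\eps)\eps\le1+6\eps$.

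In Lemma~\ref{lem:path}, an element settled because $p_i>1/(\eps\Gamma)$ has charge at most $(1+\eps)\eps\Gamma c_i(o)$. This adds at most $2\eps\Gamma$ for each $i$, so the ratios drop by $O(d\eps)$.

There are now at most $H^{d+1}$ types, so $H^{d+1}$ and $H^{d+2}$ replace $H^2$ and $H^3$ in Lemma~\ref{lem:inv} and Section~\ref{sec:query}. Since $M$ is still a constant, the query complexity is polylogarithmic. Rescaling $\eps$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFL20} G. Amanatidis, F. Fusco, P. Lazos, S. Leonardi, R. Reiffenh\"auser. Fast adaptive non-monotone submodular maximization subject to a knapsack constraint. NeurIPS 2020.
\bibitem{BRS19} E. Balkanski, A. Rubinstein, Y. Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. STOC 2019.
\bibitem{BBG23} K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. Dynamic constrained submodular optimization with polylogarithmic update time. ICML 2023. arXiv:2305.15192.
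\bibitem{BBG23b} K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. Dynamic non-monotone submodular maximization. NeurIPS 2023.
\bibitem{BBG24} K. Banihashem, L. Biabani, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. Dynamic algorithms for matroid submodular maximization. SODA 2024.
\bibitem{BGH24} K. Banihashem, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. A dynamic algorithm for weighted submodular cover problem. ICML 2024. arXiv:2407.10003.
\bibitem{BGH26} K. Banihashem, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, M. Monemizadeh. From linear to polylogarithmic: Dynamic submodular maximization over matroids. arXiv:2610.35131, 2026.
\bibitem{BFNS14} N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014.
\bibitem{CP22} X. Chen, B. Peng. On the complexity of dynamic submodular maximization. STOC 2022.
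\bibitem{DFL23} P. D\"utting, F. Fusco, S. Lattanzi, A. Norouzi-Fard, M. Zadimoghaddam. Fully dynamic submodular maximization over matroids. ICML 2023.
\bibitem{EMN21} F. Eberle, N. Megow, L. N\"olke, B. Simon, A. Wiese. Fully dynamic algorithms for knapsack problems with polylogarithmic update time. FSTTCS 2021.
\bibitem{Fei98} U. Feige. A threshold of $\ln n$ for approximating set cover. J. ACM, 1998.
\bibitem{FHK17} M. Feldman, C. Harshaw, A. Karbasi. Greed is good: Near-optimal submodular maximization via greedy optimization. COLT 2017.
\bibitem{FNW78} M. Fisher, G. Nemhauser, L. Wolsey. An analysis of approximations for maximizing submodular set functions II. Math. Programming Study, 1978.
\bibitem{Haj26} M. Hajiaghayi. Fully dynamic unconstrained submodular maximization. arXiv:2610.38865, 2026.
\bibitem{HCZ21} K. Han et al. Approximation algorithms for submodular data summarization with a knapsack constraint. Proc. ACM Meas. Anal. Comput. Syst., 2021.
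\bibitem{HK21} C.-C. Huang, N. Kakimura. Improved streaming algorithms for maximizing monotone submodular functions under a knapsack constraint. Algorithmica, 2021.
\bibitem{HKMY22} C.-C. Huang, N. Kakimura, S. Mauras, Y. Yoshida. Approximability of monotone submodular function maximization under cardinality and matroid constraints in the streaming model. SIAM J. Discrete Math., 2022.
\bibitem{HKY20} C.-C. Huang, N. Kakimura, Y. Yoshida. Streaming algorithms for maximizing monotone submodular functions under a knapsack constraint. Algorithmica, 2020.
\bibitem{KUW88} R. Karp, E. Upfal, A. Wigderson. The complexity of parallel search. J. Comput. Syst. Sci., 1988.
\bibitem{LMN20} S. Lattanzi, S. Mitrovi\'c, A. Norouzi-Fard, J. Tarnawski, M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. NeurIPS 2020.
\bibitem{LKG07} J. Leskovec, A. Krause, C. Guestrin, C. Faloutsos, J. VanBriesen, N. Glance. Cost-effective outbreak detection in networks. KDD 2007.
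\bibitem{LB10} H. Lin, J. Bilmes. Multi-document summarization via budgeted maximization of submodular functions. NAACL 2010.
\bibitem{Mon20} M. Monemizadeh. Dynamic submodular maximization. NeurIPS 2020.
\bibitem{Str26} Optimal streaming submodular maximization over matroids and knapsacks. Preprint, arXiv:2612.11684, 2026.
\bibitem{Svi04} M. Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. Oper. Res. Lett., 2004.
\bibitem{YZA20} G. Yaroslavtsev, S. Zhou, D. Avdiukhin. ``Bring your own greedy''+max: Near-optimal $1/2$-approximations for submodular knapsack. AISTATS 2020.
\end{thebibliography}
\end{document}
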